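\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ex}{\mathrm{ex}}

\title{The Frankl--Pach conjecture on disjointly representable sets\\ holds for large $k$ in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

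\begin{abstract}
How many $r$-element sets can one choose if, among any $k$ of them, one must lie in the union of the others? In 1984, Frankl and Pach bounded this maximum by $\binom{r+k-1}{k-1}$. They conjectured that it equals the Tur\'an number $\ex(r+k-1,K_k^{k-1})$, so that nothing is gained by using more than $r+k-1$ points.

We prove the conjecture for every $r$ and all sufficiently large $k$, and describe the extremal families. For all $r$ and $k$, we also improve the Frankl--Pach bound by a factor of $1-1/k$. The improved bound is attained exactly when a Steiner system $S(r-1,r,r+k-1)$ exists.
\end{abstract}

\section{Introduction}
Many problems in extremal set theory ask how large a set system can be when a certain trace is forbidden. Forbidding the full power set of a $k$-set leads to the VC-dimension. Forbidding just its $k$ singletons leads to the following notion.

\begin{defn}
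Sets $A_1,\ldots,A_k$ are \emph{disjointly representable} if there are points $x_1,\ldots,x_k$ such that $x_i\in A_j$ exactly when $i=j$. We write $f(r,k)$ for the maximum size of an $r$-uniform set system, on any ground set, without $k$ disjointly representable members.
\end{defn}

There is a natural construction on a set $W$ of $n=r+k-1$ points. Call $\cN\subseteq\binom{W}{r}$ a \emph{covering} if every $(r-1)$-subset of $W$ lies in a member of $\cN$, and let $C(n,r)$ be the minimum size of a covering. Any $k$ disjointly representable $r$-subsets of $W$ must be the $k$ extensions of a single $(r-1)$-set. Hence $\binom Wr\setminus\cN$ has no $k$ such members whenever $\cN$ is a covering. Taking complements in $W$ shows that
\[
\binom nr-C(n,r)=\ex(n,K_k^{k-1}),
\]
the maximum number of edges in an $n$-vertex $(k-1)$-uniform hypergraph with no complete subhypergraph on $k$ vertices. Frankl and Pach showed that larger ground sets cannot help much, and conjectured that they do not help at all.

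\begin{theorem}[\cite{FP}]\label{thm:FP}
For all $r,k\ge2$, we have $\ex(r+k-1,K_k^{k-1})\le f(r,k)\le\binom{r+k-1}{k-1}$.
\end{theorem}

\begin{conj}[\cite{FP}]\label{conj:FP}
For all $r,k\ge 2$, we have $f(r,k)=\ex(r+k-1,K_k^{k-1})$.
\end{conj}

One difficulty is that this Tur\'an number is itself unknown in general. The earlier results closest to ours are the following.
\begin{enumerate}[(1)]
\item Frankl and Pach~\cite{FP} settled the cases $k=3$ and $r=2$. In particular, $f(r,3)=\lfloor (r+2)^2/4\rfloor$.
\item F\"uredi and Tuza~\cite{FT} showed that $\binom{r+k-1}{k-1}$ is the exact answer when sets of size at most $r$ are allowed. Any improvement must therefore make use of uniformity.
\item Mubayi and Zhao~\cite{MZ} studied the complementary problem of forbidding complete hypergraphs as traces, for sets of fixed size on a large ground set.
\end{enumerate}
We are not aware of an earlier proof of Conjecture~\ref{conj:FP} for any pair with $r\ge3$ and $k\ge4$. Our main result proves it in every uniformity once $k$ is large.

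\begin{theorem}\label{thm:Main}
For every $r\ge2$ there is $k_0(r)$ such that $f(r,k)=\ex(r+k-1,K_k^{k-1})$ for all $k\ge k_0(r)$. Moreover, for such $k$, every extremal family has the form $\binom Wr\setminus\cN$, where $|W|=r+k-1$ and $\cN$ is a minimum covering.
\end{theorem}

For example, the value of $C(n,3)$ found by Fort and Hedlund~\cite{FH} gives $f(3,k)=\binom{k+2}{3}-\lceil\frac{k+2}{3}\lceil\frac{k+1}{2}\rceil\rceil$ for large $k$. Our second result has no restriction on the parameters. Recall that a \emph{Steiner system} $S(r-1,r,n)$ is a covering in which every $(r-1)$-set is covered exactly once.

\begin{theorem}\label{thm:All}
For all $r,k\ge2$, we have $f(r,k)\le\frac{k-1}{k}\binom{r+k-1}{k-1}$. Equality holds if and only if a Steiner system $S(r-1,r,r+k-1)$ exists.
\end{theorem}

Thus Conjecture~\ref{conj:FP} holds whenever such a system exists; for instance, $f(4,5)=56$ and $f(6,7)=792$. Pikhurko~\cite{Pik} proved that $\ex(n,K_k^{k-1})\ge(1-6.239/k)\binom{n}{k-1}$ for all $n\ge k\ge2$. Together with Theorem~\ref{thm:All}, this gives
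\[
f(r,k)=\bigl(1-\Theta(1/k)\bigr)\binom{r+k-1}{k-1}
\]
uniformly in $r$.

Our approach resembles in outline the one that Ge, Xu, Yip, Zhang and Zhao~\cite{GXYZZ} used for a different bound of Frankl and Pach, on uniform families of bounded VC-dimension. They bound a family by its shadow using polynomials. They then show that an extremal family would have a rigid local structure, which the Kruskal--Katona theorem rules out. Section~\ref{sec:WarmUp} carries their polynomial argument over to our setting. In Section~\ref{sec:Main}, we show that one extra member outside an $(r+k-1)$-set forces a rigid pattern of non-members inside it. The main new step converts this pattern into a smaller covering, which lets us compare with the Tur\'an number without knowing its value. Theorem~\ref{thm:All} is proved by a separate induction in Section~\ref{sec:All}.

\medskip
\noindent{\bf Notations.} Throughout, $d=k-1$ and $n=r+d$. A family is \emph{$d$-narrow} if it has no $d+1$ disjointly representable members. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. For $\cG\subseteq\binom Ws$, the \emph{density} of $\cG$ is $|\cG|/\binom{|W|}{s}$, and its \emph{shadow} $\partial\cG$ consists of the $(s-1)$-subsets of its members.

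\section{Warm-up: a shadow bound via the polynomial method}\label{sec:WarmUp}
We begin by attaching a small witness to each member, as in~\cite{FP}.

\begin{lemma}\label{lem:witness}
Let $\cF$ be a $d$-narrow antichain with union $V$. For each $A\in\cF$, there is a set $B_A\subseteq V\setminus A$ of size at most $d$ that meets every other member of $\cF$.
\end{lemma}
\begin{proof}
The set $V\setminus A$ meets every other member. Let $B_A$ be a minimal subset with this property. By minimality, each $x\in B_A$ has a member whose intersection with $B_A$ is $\{x\}$. These members are disjointly representable, so $|B_A|\le d$.
\end{proof}

The next statement is an analogue of the shadow inequality of~\cite{GXYZZ}. As there, each set missing from the shadow supplies an extra polynomial. Encoding points by linear forms in general position is an idea of Lov\'asz~\cite{LovFlats}.

\begin{prop}\label{prop:Shadow}
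Let $\cF$ be $r$-uniform and $d$-narrow, and let $W$ be any set of $r+d$ points. Let $\nabla$ be the family of all $D\in\binom Wr$ that contain $A\cap W$ for some $A\in\cF$. Then $|\cF|\le|\nabla|$. In particular, $|\cF|\le\binom{r+d}{r}$.
\end{prop}
\begin{proof}
Identify all the points with distinct real numbers. For an $r$-set $A$, define $\vv_A=(v_1,\ldots,v_r)$ by $\prod_{a\in A}(t-a)=t^r+v_1t^{r-1}+\cdots+v_r$. For a point $b$, the polynomial $\ell_b(\boldsymbol x)=b^r+x_1b^{r-1}+\cdots+x_r$ vanishes at $\vv_A$ if and only if $b\in A$. Define
\[
f_A=\prod_{b\in B_A}\ell_b\quad(A\in\cF),\qquad g_D=\prod_{b\in W\setminus D}\ell_b\quad\Bigl(D\in\tbinom Wr\setminus\nabla\Bigr).
\]
For $A,A'\in\cF$, we have $f_A(\vv_{A'})\ne0$ exactly when $A=A'$. Every $g_D$ vanishes at every $\vv_A$ with $A\in\cF$, because $A\cap W\not\subseteq D$. Finally, for $D'\in\binom Wr$, we have $g_D(\vv_{D'})\neq0$ exactly when $D=D'$. Evaluating a linear relation first at the $\vv_A$ and then at the $\vv_D$ shows that all these polynomials are independent. They have degree at most $d$ in $r$ variables, so $|\cF|+\binom{r+d}{r}-|\nabla|\le\binom{r+d}{r}$.
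\end{proof}

Below we need only the last assertion, which will bound the number of members having a given trace on $W$.

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Main}
Let $\cF$ be $r$-uniform and $d$-narrow, and let $W$ be a set of $n$ points. Put
\[
\cN=\binom Wr\setminus\cF,\qquad \cE=\{A\in\cF:A\not\subseteq W\},
\]
so that $|\cF|=\binom nr-|\cN|+|\cE|$. We call the members of $\cN$ \emph{blocks}, the members of $\cE$ \emph{extra members}, and the $(r-1)$-subsets of $W$ \emph{cores}. Let $M=\binom n{r-1}$ be the number of cores.

We first show that extra members force $\cN$ to be a wasteful covering. We then choose $W$ so that there are few extra members, and conclude that the waste outweighs them.

\subsection{Adding an extra member}
For $Y\subseteq W$, define
\[
U(Y)=\Bigl\{y\in W\setminus Y:\ T+y\in\cN\ \text{ for every }T\in\tbinom{Y}{r-1}\Bigr\}.
\]

\begin{lemma}\label{lem:Extra}
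Let $Y\subseteq W$ and $m\ge0$. Suppose that $A_1,\ldots,A_m\in\cE$ satisfy $A_i\cap W\subseteq Y$, and that the sets $A_i\setminus W$ are disjointly representable. Then $|U(Y)|\ge m+r-|Y|$.
\end{lemma}
\begin{proof}
For each $x\in W\setminus(Y\cup U(Y))$, choose a member $T+x\in\cF$ with $T\subseteq Y$. These members, together with $A_1,\ldots,A_m$, are disjointly representable: use $x$ for $T+x$, and the given point outside $W$ for $A_i$. Hence $m+n-|Y|-|U(Y)|\le d$.
\end{proof}

Taking $m=0$ and $|Y|=r-1$ shows that $\cN$ is a covering. Taking $m=1$ shows that $U(D)\neq\emptyset$ for every $D\in\binom Wr$ containing the trace $A\cap W$ of an extra member. We use this pattern to improve the covering. Let $\cP$ be the family of all $P\in\binom{W}{r-2}$ for which there is a point $s_P\in W\setminus P$ such that $P+s_P$ contains the trace of an extra member.

\begin{lemma}\label{lem:Gain}
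We have $|\cN|\ge C(n,r)+\dfrac{n-r-1}{8r^3}\,|\cP|$.
\end{lemma}
\begin{proof}
For $P\in\cP$ and $x\in W\setminus(P+s_P)$, fix a point $y\in U(P+s_P+x)$ and put $K(P,x)=P+x+y$. This set is a block. So are the $r-1$ sets
\[
K(P,x)-t+s_P\qquad(t\in P+x),
\]
which we call the \emph{guards} of $(P,x)$. Every core in $K(P,x)$ other than $P+x$ lies in a guard.

A \emph{move} is a triple $(P,x,x')$ with $K(P,x)\ne K(P,x')$. It deletes these two blocks and inserts $P+x+x'$. The guards of the move are those of $(P,x)$ and $(P,x')$. They all contain $s_P$, while the two deleted blocks do not. So no move deletes one of its own guards.

Choose a maximal collection of moves whose deleted blocks are all distinct, and let $\mu$ be its size. For $P\in\cP$, let $\cK_P$ be the set of blocks of the form $K(P,x)$. Each arises from at most two choices of $x$, so $|\cK_P|\ge(n-r+1)/2$. By maximality, at most one block of $\cK_P$ is not deleted. A block belongs to $\cK_P$ for at most $\binom r2$ sets $P$. Therefore
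\[
2\mu\binom r2\ge\frac{n-r-1}{2}\,|\cP|.
\]

Join two of the chosen moves if one deletes a guard of the other. Each move has at most $2(r-1)$ guards, and each guard is deleted by at most one move. The resulting graph has average degree at most $4(r-1)$. By Tur\'an's theorem, it has an independent set of size at least
\[
\frac{\mu}{4r-3}\ge\frac{n-r-1}{8r^3}\,|\cP|.
\]
Carry out all the deletions of the moves in this set, and then all their insertions. Each core in a deleted block lies either in an inserted set or in a guard that was not deleted. We thus obtain a covering, and we have saved at least one block per move.
\end{proof}

\subsection{Locating the ground set}
From now on, $r$ is fixed and $d\to\infty$. Implicit constants depend only on $r$. We assume that $|\cF|\ge\binom nr-C(n,r)$, and choose $W$ to contain as many members of $\cF$ as possible. The assumption reads
\begin{equation}\label{eq:assume}
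|\cN|-|\cE|\le C(n,r).
\end{equation}
It suffices to prove that $\cE=\emptyset$ for large $d$, since $\cN$ is then a minimum covering.

We need two standard facts. The first is
\begin{equation}\label{eq:cover}
C(n,r)\le\frac1n\binom nr+\frac{r-1}{n}M=\Bigl(\frac1r+o(1)\Bigr)M.
\end{equation}
To see this, identify $W$ with $\mathbb Z_n$ and take the $r$-sets whose sum is a uniformly random $c\in\mathbb Z_n$. Each core is left uncovered for exactly $r-1$ values of $c$, and we add one set for each uncovered core. The second fact is the Kruskal--Katona theorem~\cite{Kat,Kru}, in the form due to Lov\'asz~\cite[Exercise 13.31(b)]{Lov}.

\begin{theorem}[Kruskal--Katona theorem]\label{thm:KK}
If $\cG$ is an $s$-uniform family with $|\cG|=\binom xs$ for a real number $x\ge s$, then $|\partial\cG|\ge\binom{x}{s-1}$.
\end{theorem}

For $x\le n$, the ratios $(x-i)/(n-i)$ are non-increasing in $i$. It follows that
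\begin{equation}\label{eq:KK}
\text{if $\cG\subseteq\tbinom Ws$ has density $\gamma>0$, then $\partial\cG$ has density at least $\gamma^{(s-1)/s}$.}
\end{equation}

Let $\cE_q$ be the family of members with exactly $q$ points outside $W$, and set
\[
\alpha=\frac{r|\cN|}{M},\qquad\beta=\frac{|\cE_1|}{M}.
\]
Thus $\alpha$ is the average of $|U(T)|$ over all cores $T$. In particular, $\alpha\ge1$.

\begin{claim}\label{claim:Rough}
We have $\alpha=o(n)$.
\end{claim}
\begin{poc}
A minimal subfamily with the same union as $\cF$ is disjointly representable. So $\cF$ lies on a set $V$ of $rn$ points. Fix $0<\delta<1/3$ and an integer $t$ with $(1-\delta)^t\le\delta$. Let $V_1$ be the set of points lying in at least $\delta\binom{rn}{r-1}$ members.

Choose $T_1,\ldots,T_t\in\binom V{r-1}$ independently and uniformly, and let $Y$ be their union. For $x\in V_1$, with probability at least $1-\delta$ some $T_i+x$ belongs to $\cF$. At most $d$ points $x\notin Y$ can have this property, since the corresponding members are disjointly representable. Hence $(1-\delta)|V_1|\le d+tr$, and so $|V_1|\le(1+2\delta)n$ for large $d$.

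Only $O(\delta n^r)$ members meet $V\setminus V_1$. Removing at most $2\delta n$ points from $V_1$ loses another $O(\delta n^r)$ members. So some $n$-set contains all but $O(\delta n^r)$ members of $\cF$. Since $\delta$ is arbitrary, the choice of $W$ gives $|\cE|=o(n^r)$. By \eqref{eq:assume} and \eqref{eq:cover}, we also have $|\cN|=o(n^r)$.
\end{poc}

\begin{claim}\label{claim:Mult}
For $1\le q\le r$, each $S\in\binom W{r-q}$ is the trace of $O(\alpha^q)$ members. Consequently, $|\cE|=(\beta+o(\alpha))M$.
\end{claim}
\begin{poc}
Suppose that $m$ of the sets $A\setminus W$ with $A\in\cF$ and $A\cap W=S$ are disjointly representable. For every core $T$, Lemma~\ref{lem:Extra} gives
\[
|U(T)|\ge|U(S\cup T)|\ge m-r.
\]
Averaging over $T$ yields $m\le\alpha+r$. So these sets form a $q$-uniform $\lfloor\alpha+r\rfloor$-narrow family, which has $O(\alpha^q)$ members by Proposition~\ref{prop:Shadow}. For $q\ge2$, Claim~\ref{claim:Rough} now gives $|\cE_q|=O(\alpha^qn^{r-q})=o(\alpha M)$.
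\end{poc}

\begin{claim}\label{claim:Fine}
We have $\alpha=1+o(1)$ and $\beta=o(1)$.
\end{claim}
\begin{poc}
By \eqref{eq:assume}, \eqref{eq:cover} and Claim~\ref{claim:Mult},
\begin{equation}\label{eq:alpha}
\alpha\le1+r\beta+o(\alpha).
\end{equation}
So it is enough to prove that $\beta=o(\alpha)$.

For $y\in W$, let $u_y$ be the density of the cores $T$ with $T+y\in\cN$. For $z\notin W$, let $p_z$ be the density of the cores $T$ with $T+z\in\cF$. Then $\sum_yu_y=\alpha$ and $\sum_zp_z=\beta$. Put
\[
\theta=(\alpha/n)^{1/4}=o(1),\qquad H=\{y\in W:u_y\ge\theta\},\qquad \eta=\sum_{y\in H}u_y.
\]
Note that $|H|\le\alpha/\theta=\theta^3n$. We estimate $\eta$ from above and from below.

\smallskip
\noindent\emph{Upper bound.} Let $N_i$ be the number of blocks with exactly $i$ points in $H$. At most $|H|^2n^{r-2}\le\theta^2\alpha n^{r-1}$ blocks have two or more points in $H$. Since $\sum_i iN_i=\eta M$, we get $N_1=(\eta-o(\alpha))M$.

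If a core $T$ is the trace of $m_T$ members of $\cE_1$, then $|U(T)|\ge1+m_T$ by Lemma~\ref{lem:Extra}. Sum this inequality over the cores disjoint from $H$. The left-hand side adds up to $rN_0+N_1$. Only $o(M)$ cores are omitted, and each has $m_T=O(\alpha)$ by Claim~\ref{claim:Mult}. Hence $rN_0+N_1\ge(1+\beta-o(\alpha))M$. As $\alpha M\ge rN_0+rN_1$, we obtain
\[
\alpha\ge1+\beta+(r-1)\eta-o(\alpha).
\]
Comparing this with \eqref{eq:alpha} gives
\begin{equation}\label{eq:upper}
\eta\le\beta+o(\alpha).
\end{equation}

\smallskip
\noindent\emph{Lower bound.} Put $\rho=r/(r-1)$. Say that $z\notin W$ \emph{sees} a set $D\in\binom Wr$ if $T+z\in\cF$ for some core $T\subseteq D$. By Lemma~\ref{lem:Extra}, at most $|U(D)|$ points see $D$. We average this inequality over $D$.

For $y\in W$, the sets $D$ with $y\in U(D)$ have a shadow of density at most $u_y$. By \eqref{eq:KK}, their own density is at most $u_y^\rho$. Similarly, the sets $D$ that $z$ does not see have density at most $(1-p_z)^\rho$. Therefore
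\begin{equation}\label{eq:average}
\sum_{z\notin W}\bigl(1-(1-p_z)^\rho\bigr)\le\sum_{y\in W}u_y^\rho\le\sum_{y\in H}u_y^\rho+\theta^{\rho-1}\alpha.
\end{equation}

Replacing $y$ by $z$ cannot increase the number of members inside $W$. Thus
\[
p_zM-\binom{n-1}{r-2}\le\binom{n-1}{r-1}-u_yM,
\]
that is, $p_z+u_y\le1$ for all $z\notin W$ and $y\in W$. So either every $p_z$ is at most $1/2$, or every $u_y$ is at most $1/2$. Put $\lambda=2^{1-\rho}<1$.
\begin{itemize}
\item If every $p_z\le1/2$, then $1-(1-p_z)^\rho\ge(2-\lambda)p_z$ by concavity. Since $u_y^\rho\le u_y$, inequality \eqref{eq:average} gives $(2-\lambda)\beta\le\eta+o(\alpha)$.
\item If every $u_y\le1/2$, then $u_y^\rho\le\lambda u_y$. Since $1-(1-p_z)^\rho\ge p_z$, inequality \eqref{eq:average} gives $\beta\le\lambda\eta+o(\alpha)$.
\end{itemize}
In either case, \eqref{eq:upper} yields $(1-\lambda)\beta\le o(\alpha)$, as required.
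\end{poc}

\subsection{Excluding extra members via the Kruskal--Katona theorem}
\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose that $\cE\ne\emptyset$, so that $\cP\neq\emptyset$. Let $\cS=\{A\cap W:A\in\cE\}$. Claims~\ref{claim:Mult} and~\ref{claim:Fine} give $|\cE|=O(|\cS|)$. We now compare $\cS$ with $\cP$.

Every set in $\cS$ of size at most $r-2$ lies in a member of $\cP$, so there are at most $2^{r-2}|\cP|$ such sets. The remaining sets form a family $\cS_1$ of cores, of density $\sigma\le\beta=o(1)$, with $\partial\cS_1\subseteq\cP$. If $\sigma>0$, then \eqref{eq:KK} gives $|\cP|\ge\sigma^{(r-2)/(r-1)}\binom n{r-2}$. Hence
\[
|\cS_1|=\sigma M\le\sigma^{1/(r-1)}\,n|\cP|=o(n|\cP|).
\]
Altogether, $|\cE|=o(n|\cP|)$. For large $d$, Lemma~\ref{lem:Gain} therefore gives
\[
|\cN|-C(n,r)\ge\frac{n-r-1}{8r^3}\,|\cP|>|\cE|,
\]
which contradicts \eqref{eq:assume}.
\end{proof}

\section{Proof of Theorem~\ref{thm:All}}\label{sec:All}
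We prove a weighted statement about antichains. Put $w_d(a)=\binom{a+d}{d}^{-1}$ and $w_d(\cF)=\sum_{A\in\cF}w_d(|A|)$. For a $d$-narrow antichain, Lemma~\ref{lem:witness} and the set-pair inequality of Bollob\'as~\cite{Bol} give $w_d(\cF)\le1$. We use the averaging step from his proof, but stop as soon as a member becomes a singleton.

\begin{prop}\label{prop:Weighted}
Let $d\ge1$, and let $\cF$ be a finite $d$-narrow antichain of nonempty sets. Then $w_d(\cF)\le\frac d{d+1}$. If equality holds, then $\cF$ is uniform. If moreover its members have size $a\ge2$, then its union has $a+d$ points.
\end{prop}
\begin{proof}
We use induction on $d$, and for fixed $d$ on the size of the union $V$ of $\cF$. We may assume that $\cF\neq\emptyset$. First observe that every $(d-1)$-narrow antichain $\cG$ of nonempty sets satisfies
\begin{equation}\label{eq:drop}
w_d(\cG)\le\frac{d-1}{d+1},
\end{equation}
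with equality only if all its members are singletons. Indeed, if $d=1$, then $\cG$ is empty. If $d\ge2$, combine $w_d(a)=\frac{d}{a+d}\,w_{d-1}(a)\le\frac d{d+1}\,w_{d-1}(a)$ with the induction hypothesis.

Suppose that $\cF$ contains a singleton $\{x\}$. The other members avoid $x$, so they form a $(d-1)$-narrow antichain. By \eqref{eq:drop}, we get $w_d(\cF)\le\frac1{d+1}+\frac{d-1}{d+1}$, with equality only if all members are singletons.

Now suppose that every member has at least two points. Take the sets $B_A$ from Lemma~\ref{lem:witness}, and for $x\in V$ put
\[
\cF_x=\{A-x:\ A\in\cF,\ x\notin B_A\}.
\]
If $x\notin B_A$ and $A'\neq A$, then $A'-x$ meets $B_A$ while $A-x$ does not. So the listed sets are distinct, and they form a $d$-narrow antichain of nonempty sets. Using $a\,w_d(a-1)=(a+d)\,w_d(a)$ and the induction hypothesis, we obtain
\[
|V|\,w_d(\cF)\le\sum_{A\in\cF}\bigl(|V|+d-|B_A|\bigr)\,w_d(|A|)=\sum_{x\in V}w_d(\cF_x)\le|V|\,\frac d{d+1}.
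\]
This proves the inequality.

Assume that equality holds. Then every $B_A$ has size $d$, and every $\cF_x$ attains equality and is therefore uniform. Let $a$ be the smallest size of a member of $\cF$. If $x$ lies in a member of size $a$, then $\cF_x$ is $(a-1)$-uniform. Hence
\begin{equation}\label{eq:tight}
x\in B_A\ \text{ for every $A\in\cF$, unless $|A|=a$ and $x\in A$.}
\end{equation}
Thus a member of size greater than $a$ would be disjoint from all members of size $a$. On the other hand, for $x$ as above, $\cF_x$ is not $(d-1)$-narrow by \eqref{eq:drop}. So some $d$ members of size $a$ are disjointly representable, and a larger member would extend them to $d+1$. Therefore $\cF$ is $a$-uniform. Now \eqref{eq:tight} applies to every $x\in V$, and it gives $V=A\cup B_A$ for each $A\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:All}]
For an $r$-uniform $d$-narrow family $\cF$, Proposition~\ref{prop:Weighted} gives
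\[
|\cF|\le\frac{d}{d+1}\binom nr=\binom nr-\frac1r\binom n{r-1}.
\]
If equality holds, then $\cF$ lies on $n$ points. Its non-members form a covering of size $\frac1r\binom n{r-1}$, which is a Steiner system. Conversely, deleting a Steiner system from $\binom Wr$ leaves a family attaining the bound.
\end{proof}

\section{Concluding remarks}
We have shown that, in each fixed uniformity and for large $k$, the largest families without $k$ disjointly representable members are exactly the complements of minimum coverings on $r+k-1$ points. We did not try to optimize $k_0(r)$.

Conjecture~\ref{conj:FP} remains open in general for $k<k_0(r)$. In particular, it is open for fixed $k\ge4$ and large $r$, where Theorem~\ref{thm:All} still applies but Theorem~\ref{thm:Main} does not. In that range the saving in Lemma~\ref{lem:Gain} is too small to pay for the extra members. A natural next question is whether $f(r,k)=(1+o(1))\,\ex(r+k-1,K_k^{k-1})$ for each fixed $k$ as $r\to\infty$.

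\end{document}
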